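\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\RR}{\mathcal{R}_0}

\title{Game-Theoretic Social Distancing Against SIR Epidemics over a Finite Horizon: Uniqueness of Equilibrium and Impacts of Risk Perception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-interested social distancing during a Susceptible-Infected-Recovered (SIR) epidemic when a vaccine arrives at a known date. In this population game, the value of avoiding infection depends on the future course of the epidemic, and it has been an open problem to establish uniqueness of the Nash equilibrium. We first prove uniqueness for every convex distancing cost, finite horizon, discount rate and cost of infection, provided that the peak force of infection of the unmitigated epidemic is at most $2.4$ times the recovery rate. In an almost fully susceptible population, this covers all basic reproduction numbers up to $5$. When complete isolation is feasible and the cost belongs to a class containing the linear and quadratic ones, we prove uniqueness for all reproduction numbers. The proofs order the candidate equilibria by a single scalar and show that the order survives until the horizon. We further use this order to determine how nonlinear perception of probabilities shifts the equilibrium.
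\end{abstract}

\section{Introduction}

The course of an epidemic depends on the precautions that people take, and those precautions depend on what people expect the epidemic to do. A standard model of this feedback is the social distancing game of Reluga \cite{reluga2010}, which Elie, Hubert and Turinici \cite{elie2020} formulated as a mean field game. Susceptible individuals reduce their exposure at a cost until they are infected or until a terminal date, such as the arrival of a vaccine. Equilibria of this game and its variants are widely used to assess voluntary distancing and public interventions \cite{toxvaerd2020,carnehl2023,schnyder2024}. Such assessments presuppose that the model makes a single prediction.

In this paper, we investigate when it does. Elie et al.\ prove that an equilibrium exists and leave its uniqueness open, observing that the monotonicity method of Lasry and Lions \cite{lasry2007} does not seem to apply \cite[Sec.~2.1]{elie2020}. The closest result is due to Olson and Reluga \cite{olson2026}. They prove uniqueness over a finite horizon when there is no recovery, no discounting, and the cost is linear up to complete isolation, and they describe the general question as unresolved.

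Other uniqueness results concern different settings. Reluga \cite{reluga2013} constructs equilibria for linear costs and addresses uniqueness over an infinite horizon; according to \cite{olson2026}, that proof is not complete. Schnyder et al.\ \cite{schnyder2024} solve an infinite-horizon variant in which a quadratic cost is paid in every health state. Carnehl, Fukuda and Kos \cite{carnehl2023} obtain uniqueness when the loss from infection is exogenous, so that the equilibrium solves an initial value problem. McAdams, Song and Zou \cite{mcadams2023} study a model with births in which the epidemic can settle into a steady state. None of these results applies to the finite-horizon SIR game.

Our approach comes from the work of Hota and Sundaram \cite{hota2019} on a static vaccination game. There, best responses depend on the social state through one scalar risk, which confines equilibria to a totally ordered family of \emph{candidate social states}. A monotonicity lemma along this family then yields both uniqueness and a comparison between true and perceived probabilities. We carry this scheme over to the dynamic game. The candidates are now trajectories, ordered by the initial value of avoiding infection; shooting on this value is also used in \cite{olson2026}. The difficulty is that the prevalence curves of two candidates can cross, so that risk is no longer monotone along the family.

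We first show that cumulative infections are nevertheless ordered for as long as the values are. We then show that the values cannot meet, by constructing two monotone functionals of a pair of equilibria. The first applies to every convex cost under a bound on the severity of the epidemic. The second applies to a class of costs at any severity, and extends the uniqueness theorem of \cite{olson2026} to recovery, discounting and nonlinear costs. Finally, we compare equilibria under true and perceived probabilities, and illustrate the scope of the hypotheses.

\section{Distancing Game}

We first define the population game, and then reduce its equilibria to a one-parameter family.

\subsection{Population game}

Consider a population of unit mass over a horizon $T\in(0,\infty)$. A \emph{strategy} is a measurable function from $[0,T]$ to $[a_0,1]$, where $a_0\in[0,1)$. It gives the exposure of a susceptible player relative to normal life. Strategies that agree almost everywhere (a.e.) are identified. We choose the unit of time so that the transmission rate is $1$. When the population uses the strategy $a$, the epidemic follows
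\begin{equation}\label{eq:sir}
S'=-aSI,\qquad I'=aSI-\gamma I,\qquad R'=\gamma I,
\end{equation}
with $S+I+R=1$ and given initial values $S_0,I_0>0$. Here $\gamma\ge0$ is the recovery rate, and $\RR=1/\gamma$ is the basic reproduction number.

A player who uses the strategy $b$ is still susceptible at time $t$ with probability $p_b(t)=\exp(-\int_0^t bI)$. She pays $c(b)$ per unit time while susceptible, and $r>0$ upon infection. With discount rate $\rho\geq0$, her expected cost is
\begin{equation}\label{eq:cost}
J(b,a)=\int_0^T e^{-\rho t}p_b\,\big[c(b)+rbI\big]\,dt .
\end{equation}
The following assumption holds throughout.

\begin{assumption}\label{as:cost}
The function $c:[a_0,1]\to[0,\infty)$ is continuous and convex, and $c(1)=0$.
\end{assumption}

\begin{definition}
A strategy $a$ is a \emph{Nash equilibrium} (NE) if $J(a,a)\le J(b,a)$ for every strategy $b$.
\end{definition}

For $\gamma>0$, we measure the severity of the epidemic by
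\begin{equation*}
\kappa:=\begin{cases}
\frac{I_0+S_0}{\gamma}-1-\log\frac{S_0}{\gamma}, & S_0>\gamma,\\[2pt]
\frac{I_0}{\gamma}, & S_0\le\gamma .
\end{cases}
\end{equation*}
This is the peak force of infection of the unmitigated epidemic, divided by the recovery rate. The derivative of $(S+I)/\gamma-\log S$ is $-(1-a)I$. Moreover, $S$ is nonincreasing, and $z-\log z$ decreases on $(0,1]$ to its minimum value $1$. Hence every strategy satisfies
\begin{equation}\label{eq:budget}
\frac{I(t)}{\gamma}+\int_0^t(1-a)I\le\kappa ,\qquad t\in[0,T].
\end{equation}

\subsection{Best responses and candidate states}

For real $u$, define
\begin{equation*}
H(u):=\min_{b\in[a_0,1]}\,[c(b)+bu],
\end{equation*}
and let $A(u)$ be the interval of minimizers. The function $H$ is nondecreasing and $1$-Lipschitz, with $H(u)\le u$ and $H(0)=0$. Adding the two optimality inequalities shows that
\begin{equation}\label{eq:mono}
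(a-\bar a)(u-\bar u)\le0\quad\text{for } a\in A(u),\ \bar a\in A(\bar u).
\end{equation}

The next result is standard; see \cite{elie2020} for smooth costs. We prove it in Appendix~\ref{app:char} for completeness.

\begin{proposition}\label{pr:char}
Given a strategy $a$, let $W$ solve
\begin{equation}\label{eq:W}
W'=H(u)-\rho(r-W),\qquad u:=IW,
\end{equation}
with $W(T)=r$. Then $re^{-T}\le W\le r$, and $a$ is an NE if and only if
\begin{equation}\label{eq:br}
a(t)\in A(u(t))\quad\text{for a.e. } t .
\end{equation}
Furthermore, an NE exists.
\end{proposition}

Here $W$ is the value of avoiding infection, namely $r$ minus the future cost of a susceptible player. Players respond to the epidemic only through the scalar risk $u$. In analogy with \cite{hota2019}, we call a solution of \eqref{eq:sir}, \eqref{eq:W} and \eqref{eq:br} with arbitrary $W(0)$ a \emph{candidate state}. The equilibria are the candidates with $W(T)=r$.

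\begin{remark}
Nothing is lost by assuming that all players act alike. The proof of Proposition~\ref{pr:char} shows that every optimal strategy takes values in the interval $A(u)$. If players use different optimal strategies, the mean exposure of the susceptibles therefore still satisfies \eqref{eq:br}.
\end{remark}

\section{Properties of Nash Equilibrium}

Our main result gives two conditions for uniqueness. One restricts only the epidemic, and the other only the cost.

\begin{assumption}\label{as:iso}
We have $a_0=0$, the cost $c$ is continuously differentiable on $[0,1]$, and $(c'(b)-c'(0))/b$ is nondecreasing on $(0,1]$.
\end{assumption}

The last condition holds whenever $c'$ is convex. In particular, it holds for $c(b)=k(1-b)^p$ with $k>0$ and $1\le p\le2$, and for sums of such costs.

\begin{theorem}\label{th:main}
Suppose that either
\begin{enumerate}
\item[(i)] $\gamma>0$ and $\kappa\le 12/5$, or
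\item[(ii)] Assumption~\ref{as:iso} holds.
\end{enumerate}
Then the game has exactly one NE for every $T\in(0,\infty)$, $\rho\ge0$ and $r>0$.
\end{theorem}

In the rest of this section we compare two equilibria $a$ and $\bar a$, and put a bar on all quantities that belong to the second. They are equilibria of the same game, except that for $\rho=0$ we allow their infection costs $r$ and $\bar r$ to differ. In either case both solve the same equations \eqref{eq:sir}, \eqref{eq:W} and \eqref{eq:br}. All functions that we differentiate are locally Lipschitz, and relations between derivatives hold a.e.

\begin{lemma}\label{le:forward}
If $W(0)=\bar W(0)$, then $a=\bar a$ and $W=\bar W$.
\end{lemma}
\begin{IEEEproof}
Let $x=\log(u/\bar u)$, so that
\begin{equation*}
x'=(a-\bar a)S+\bar a(S-\bar S)+W'/W-\bar W'/\bar W .
\end{equation*}
By \eqref{eq:mono}, the first term does not increase $|x|$. The functions $u,\bar u,W,\bar W$ lie between positive constants, and $I=u/W$, $S=1-I-R$. Hence $E=|x|+|W-\bar W|+|R-\bar R|$ satisfies $E'\le CE$ for some constant $C$. Since $E(0)=0$, we get $E=0$. Then $S=\bar S$ and $I=\bar I$, and \eqref{eq:sir} gives $a=\bar a$.
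\end{IEEEproof}

Distinct equilibria are thus ordered by $W(0)$. The following counterpart of \cite[Lemma~1]{hota2019} says that the more cautious one has fewer cumulative infections.

\begin{lemma}\label{le:order}
Suppose that $W>\bar W$ on $[0,t_*)$. Then $R\le\bar R$ on $[0,t_*]$. If $\gamma>0$, then also $S\ge\bar S$ on $[0,t_*]$.
\end{lemma}

The proof, given in Appendix~\ref{app:order}, compares the two epidemics at equal values of $R$ instead of equal times.

It remains to show that $W$ and $\bar W$ cannot meet. This is not automatic, because a lower prevalence makes $W$ grow more slowly. Define
\begin{equation*}
w:=\log\frac{W}{\bar W},\qquad j:=\log\frac{\bar I}{I},\qquad m:=\bar R-R .
\end{equation*}
Then $\log(u/\bar u)=w-j$ and $S-\bar S=m+\bar I-I$. When $j>0$, let $L:=(\bar I-I)/j$ be the logarithmic mean of the two prevalences, so that $0<L\le\bar I$. The next lemma describes the only way in which the values could meet.

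\begin{lemma}\label{le:final}
Suppose that $w>0$ on $[0,t_*)$ and $w(t_*)=0$, where $t_*\in(0,T]$. Then there is $t_1\in(0,t_*)$ such that $j(t_1)=w(t_1)$ and $j>w$ on $(t_1,t_*)$. On this interval $a\ge\bar a$, and
\begin{align}
w'&\ge-(1-a)Lw-aLj,\label{eq:w}\\
j'&\le-a(m+Lj),\qquad m'=\gamma Lj .\label{eq:j}
\end{align}
Moreover, $a>0$ on a subset of $(t_1,t_*)$ of positive measure.
\end{lemma}
\begin{IEEEproof}
On $[0,t_*)$ we have $m\ge0$ by Lemma~\ref{le:order}, and \eqref{eq:W} gives
\begin{equation*}
w'\ge H(u)/W-H(\bar u)/\bar W .
\end{equation*}

\noindent\textbf{Case 1: $j\le w$.} Here $u\ge\bar u$. Using $0\le H(\bar u)\le\bar u$, we get
\begin{equation*}
w'\ge-H(\bar u)\big(1/\bar W-1/W\big)\ge-\bar I(1-e^{-w})\ge-w .
\end{equation*}

\noindent\textbf{Case 2: $j>w$.} Here $u<\bar u$, so $a\ge\bar a$. Therefore $j'=\bar a\bar S-aS\le-a(S-\bar S)$, and \eqref{eq:j} follows. We also have $H(\bar u)\le c(a)+a\bar u$ and $c(a)=H(u)-au\le(1-a)u$. Hence
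\begin{align*}
w'&\ge-c(a)\big(1/\bar W-1/W\big)-a(\bar I-I)\\
&\ge-(1-a)I(e^w-1)-aLj .
\end{align*}
Since $w<j$, we have $I(e^w-1)/w\le I(e^j-1)/j=L$, which proves \eqref{eq:w}.

In both cases $w'\ge-\max(w,j)$, and $j'\le0$ wherever $j>w$. Now assume that $j(t)\le w(t)$ for some $t<t_*$ with $t_*-t<1$. Let $\hat w>0$ be the maximum of $w$ on $[t,t_*]$. Then $j$ cannot rise above $\hat w$, so $w'\ge-\hat w$ on $[t,t_*)$. Integrating from the point where the maximum is attained gives $w(t_*)>0$, a contradiction.

Thus $j>w$ just before $t_*$. Since $j(0)=0<w(0)$, we can take $t_1$ to be the last time before $t_*$ at which $j=w$. Finally, if $a=0$ a.e.\ on $(t_1,t_*)$, then \eqref{eq:w} gives $w'\ge-w$ there, and again $w(t_*)>0$.
\end{IEEEproof}

The lemma sets up a race. A prevalence gap $j$ erodes the value gap $w$. However, it also leaves the cautious population with a growing surplus $m$ of people who are not immune, and this surplus closes the prevalence gap. The next two subsections show that under either hypothesis of Theorem~\ref{th:main} the value gap outlasts the prevalence gap.

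\subsection{General convex costs}

The cost function does not appear in \eqref{eq:w} or \eqref{eq:j}, which allows us to treat all costs at once. We need an elementary inequality, proved in Appendix~\ref{app:poly}.

\begin{lemma}\label{le:poly}
Let $\alpha=3/7$. Let $n,\Delta\ge0$ and $0<\lambda\le12/5-\Delta$, and put $N=n+\Delta$. Then
\begin{multline}\label{eq:poly}
\lambda e^{\Delta}(1+\alpha n)^2\\
<(1+\alpha n)(N+\lambda)+\alpha\big[\lambda+N(N+\lambda)\big].
\end{multline}
\end{lemma}

\begin{proposition}\label{pr:general}
Let $\gamma>0$ and $\kappa\le12/5$. If $W(0)>\bar W(0)$, then $W>\bar W$ on $[0,T]$.
\end{proposition}
\begin{IEEEproof}
Assume on the contrary that $w$ has a first zero $t_*\le T$, and take $t_1$ from Lemma~\ref{le:final}. On $[t_1,t_*)$, define
\begin{equation*}
\lambda=\frac{L}{\gamma},\quad \Delta=\int_{t_1}^t(1-a)L,\quad N=\frac{m}{\gamma j},\quad n=N-\Delta .
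\end{equation*}
Since $L\le\bar I$ and $a\ge\bar a$, the bound \eqref{eq:budget} for the barred equilibrium gives $\lambda+\Delta\le12/5$.

Let $\delta=-j'/j$. By \eqref{eq:j}, we have $\delta\ge a\gamma(N+\lambda)$ and $N'=L+N\delta$. Consequently,
\begin{equation}\label{eq:n}
n'=aL+N\delta\ge a\gamma\big[\lambda+N(N+\lambda)\big]\geq0 .
\end{equation}
In particular, $n\ge n(t_1)=N(t_1)\ge0$. Now consider
\begin{equation*}
\Theta:=e^{\Delta}w-\frac{j}{1+\alpha n}.
\end{equation*}
By \eqref{eq:w}, we have $(e^\Delta w)'\ge-a\gamma\lambda e^\Delta j$, and so
\begin{equation*}
\Theta'\ge-a\gamma\lambda e^{\Delta}j+j\,\frac{(1+\alpha n)\delta+\alpha n'}{(1+\alpha n)^2}.
\end{equation*}
Insert the lower bounds on $\delta$ and $n'$. The result is $a\gamma j/(1+\alpha n)^2$ times the difference between the right and left sides of \eqref{eq:poly}. Thus $\Theta'\ge0$, with strict inequality wherever $a>0$.

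We have $\Theta(t_1)\ge0$ because $j(t_1)=w(t_1)$. Since $a>0$ on a set of positive measure, $\Theta$ exceeds a positive constant near $t_*$. But $\Theta\le e^{12/5}w$, which tends to $0$ at $t_*$. This is the desired contradiction.
\end{IEEEproof}

\subsection{Costs that allow complete isolation}

For the second hypothesis we start from the product of the state gap and the value gap, which is the pairing used by Lasry and Lions \cite{lasry2007}. That product need not be monotone here. It becomes so, while $j>0$, after we subtract a convex function of $j$.

\begin{proposition}\label{pr:iso}
Let Assumption~\ref{as:iso} hold. If $W(0)>\bar W(0)$, then $W>\bar W$ on $[0,T]$.
\end{proposition}
\begin{IEEEproof}
Let $u_*=-c'(0)$. By convexity, $H$ is constant on $[u_*,\infty)$. Also, a positive element of $A(u)$ requires $u\le u_*$, and $0\in A(u)$ requires $u\geq u_*$.

Assume again that $w$ has a first zero $t_*$, and take $t_1$ from Lemma~\ref{le:final}. Let $t_2\in[0,t_1)$ be the last zero of $j$ before $t_1$. Put $\sigma=S-\bar S$, $D=W-\bar W$ and $q=e^{-j}$. On $(t_2,t_*)$ we have $0<q<1$ and $D>0$. By Lemma~\ref{le:order}, $\sigma=m+\bar I-I\ge0$ on $[t_2,t_*]$. Define
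\begin{equation*}
\Phi:=\sigma D-u_*(j-1+e^{-j}).
\end{equation*}
Then $\Phi(t_2)\ge0\ge\Phi(t_*)$. The equations of motion give
\begin{align*}
\sigma'&=\bar S(\bar a\bar I-aI)-aI\sigma,\qquad j'=\bar S(\bar a-a)-a\sigma,\\
D'&=H(u)-H(\bar u)+\rho D .
\end{align*}
With $Q:=D\bar I=u/q-\bar u>0$, we obtain $\Phi'=\sigma M+\bar SK+\rho\sigma D$, where
\begin{align*}
M&=c(a)+aq\bar u+a(1-q)u_*-H(\bar u),\\
K&=Q(\bar a-aq)-u_*(1-q)(\bar a-a).
\end{align*}
For $v=\min(\bar u,u_*)$ we have $H(\bar u)=H(v)\le c(a)+av$, and hence $M\ge0$. For $K$ there are three cases.

\noindent\textbf{Case 1: $a=\bar a$.} Here $K=Qa(1-q)\ge0$, strictly if $a>0$.

\noindent\textbf{Case 2: $a>\bar a$.} Here $u\le\bar u$ by \eqref{eq:mono}, and $u\le u_*$. We write
\begin{equation*}
K=Q\bar a(1-q)+(a-\bar a)\big[u_*(1-q)-Qq\big].
\end{equation*}
Since $Qq=u-q\bar u\le u(1-q)$, we get $K\ge0$, strictly if $u<\bar u$.

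\noindent\textbf{Case 3: $a<\bar a$.} Here $u\ge\bar u$, so $Q\ge u(1-q)$ and $Q\ge u-\bar u$. Therefore
\begin{align*}
K&=Qa(1-q)+(\bar a-a)\big[Q-u_*(1-q)\big]\\
&\ge(1-q)\big[a(u_*-\bar u)-\bar a(u_*-u)\big].
\end{align*}
The last bracket equals $a(u-\bar u)-(\bar a-a)(u_*-u)$, so it is nonnegative if $u\ge u_*$. If $u<u_*$, then $0<a<\bar a\leq1$, and the first-order conditions give $u_*-u=c'(a)-c'(0)$ and $u_*-\bar u\ge c'(\bar a)-c'(0)$. The bracket is then nonnegative by Assumption~\ref{as:iso}.

Thus $\Phi'\ge0$ on $(t_2,t_*)$. On $(t_1,t_*)$ we have $u<\bar u$, and $a>0$ on a set of positive measure. On that set $K>0$ by Cases 1 and 2. Hence $\Phi(t_*)>\Phi(t_2)$, which is a contradiction.
\end{IEEEproof}

\noindent\textbf{Proof of Theorem~\ref{th:main}:} An NE exists by Proposition~\ref{pr:char}. Any two equilibria have $W(T)=\bar W(T)=r$. Proposition~\ref{pr:general} or Proposition~\ref{pr:iso} then forces $W(0)=\bar W(0)$, and the equilibria coincide by Lemma~\ref{le:forward}. \hfill\IEEEQED

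\section{Comparison of Equilibria under True and Perceived Probabilities}

The order on candidates also gives comparative statics. In this section we assume that $\rho=0$, that $\gamma>0$, and that one of the hypotheses of Theorem~\ref{th:main} holds. Neither hypothesis involves $r$.

\begin{proposition}\label{pr:compare}
If $r\ge\bar r$, the corresponding equilibria satisfy $S\ge\bar S$ and $R\le\bar R$ on $[0,T]$.
\end{proposition}
\begin{IEEEproof}
If $W(0)<\bar W(0)$, then Proposition~\ref{pr:general} or \ref{pr:iso} gives $r<\bar r$, which is excluded. If $W(0)=\bar W(0)$, the equilibria coincide by Lemma~\ref{le:forward}. Otherwise $W>\bar W$ on $[0,T]$, and Lemma~\ref{le:order} applies.
\end{IEEEproof}

Now suppose, as in prospect theory \cite{kahneman1979}, that players perceive a probability $P$ as $\pi(P)$, where $\pi$ is continuously differentiable on $(0,1)$ with $\pi'>0$. Following \cite{hota2019}, we apply the weighting to the probability of infection $P_b=1-p_b(T)$. The players then minimize
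\begin{equation*}
J_\pi(b,a)=\int_0^Tp_b\,c(b)\,dt+r\,\pi(P_b),
\end{equation*}
which equals \eqref{eq:cost} when $\pi$ is the identity.

\begin{proposition}\label{pr:weight}
Let $a$ be an NE for the cost $J_\pi$ with infection probability $P=P_a>0$. Let $S^\pi$ be its susceptible fraction, and let $S$ be that of the NE under true probabilities. If $\pi'(P)\ge1$, then $S^\pi\ge S$ on $[0,T]$. If $\pi'(P)\le1$, then $S^\pi\le S$ on $[0,T]$.
\end{proposition}
\begin{IEEEproof}
Fix a strategy $b$ and $\theta\in(0,1)$. The function $p_\theta=(1-\theta)p_a+\theta p_b$ is the survival probability of the strategy $b_\theta=[(1-\theta)p_aa+\theta p_bb]/p_\theta$. By convexity,
\begin{equation*}
p_\theta\,c(b_\theta)\le(1-\theta)p_a\,c(a)+\theta p_b\,c(b).
\end{equation*}
Divide $J_\pi(b_\theta,a)-J_\pi(a,a)\ge0$ by $\theta$ and let $\theta\to0$. This gives
\begin{equation*}
\int_0^T\big[p_b\,c(b)-p_a\,c(a)\big]dt+r\pi'(P)(P_b-P)\ge0 .
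\end{equation*}
Thus $a$ is the NE under true probabilities for the infection cost $r\pi'(P)$. The claim follows from Proposition~\ref{pr:compare}.
\end{IEEEproof}

As in \cite{hota2019}, probability weighting acts as a change in a cost parameter. There the direction of the change depends on the level of the weighting function, whereas here it depends on the slope. An inverse S-shaped function such as that of Prelec \cite{prelec1998} is steep near $0$ and $1$ and flat in between. It therefore reduces infections when the equilibrium risk is very low or very high, and increases them at intermediate risks.

\section{Illustrations}

We first evaluate hypothesis (i). Suppose that $\RR\le5$ and $S_0\ge0.995$. If $S_0>\gamma$, then
\begin{equation*}
\kappa\le\RR-1-\log\RR-\log S_0\le4-\log4.975<2.4 ,
\end{equation*}
and otherwise $\kappa\le0.025$. The NE is therefore unique for every convex cost. The baseline experiment of \cite{elie2020} has $c(b)=1/b-1$, $\RR=2$, $S_0=0.99$ and $I_0=0.01$, so that $\kappa\approx0.32$. Theorem~\ref{th:main} shows that this game has only one equilibrium, as the numerical tests there suggested.

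The same cost shows that the theorem needs some hypothesis, which is the only purpose of the following example.

\begin{proposition}\label{pr:example}
Let $c(b)=1/b-1$, $\rho=0$ and $S_0+I_0=1$. There are $r$ and $T$ such that the game has at least three NE for all sufficiently small $\gamma>0$ and $a_0>0$.
\end{proposition}
\begin{IEEEproof}
For $1\le u\le a_0^{-2}$ we have $A(u)=\{u^{-1/2}\}$ and $H(u)=2\sqrt u-1$. Take $T=1/\epsilon$ and $Z=\epsilon^2W$, and let a dot denote the derivative in the time $\epsilon t\in[0,1]$. While $u$ stays in this range, candidates satisfy
\begin{equation*}
\dot S=-S\sqrt{I/Z},\quad \dot I=-\dot S-\tfrac{\gamma}{\epsilon}I,\quad \dot Z=2\sqrt{IZ}-\epsilon .
\end{equation*}
Drop the terms containing $\gamma/\epsilon$ and $\epsilon$. Then $I=1-S$ and $ZS^2$ is constant. The solution with final value $S=s\in(0,S_0)$ has initial value $Z=(S_0F(s))^{-2}$ and final value $Z=(sF(s))^{-2}$, where
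\begin{equation*}
F(s)=\int_s^{S_0}\frac{dz}{z^2\sqrt{1-z}} .
\end{equation*}
Up to an additive constant, $F(s)=\sqrt{1-s}/s+\artanh\sqrt{1-s}$. Hence $sF(s)=1+\frac s2\log\frac1s+O(s)$ as $s\to0$. So there are $s_1<s_2$ with $s_1F(s_1)<s_2F(s_2)$. The first of these two solutions starts with the smaller $Z$ and ends with the larger. Choose $\epsilon^2r$ strictly between their final values.

By continuous dependence, these inequalities persist for small $\epsilon$ and then for small $\gamma$ and $a_0$, and $u$ stays in $[1,a_0^{-2}]$. Since $A$ is Lipschitz, the map $\varphi:W(0)\mapsto W(T)$ on candidates is continuous. We have found $0<z_1<z_2$ with $\varphi(z_1)>r>\varphi(z_2)$, and $z_2<r$ because $W$ is nondecreasing. Also $\varphi(0)=0$ and $\varphi(r)\ge r$. Thus $\varphi=r$ has three roots, and each gives an NE by Proposition~\ref{pr:char}.
\end{IEEEproof}

\section{Conclusion}

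We studied the SIR distancing game over a finite horizon by ordering its candidate equilibria by the initial value of avoiding infection. We showed that the equilibrium is unique for all convex costs when $\kappa\le12/5$, and for all reproduction numbers when isolation is feasible and the cost is, for example, linear or quadratic. The same order determines the effect of probability weighting on cumulative infections at every date. The largest value of $\kappa$ that guarantees uniqueness for all convex costs is finite, but we have not determined it, and we do not claim that $12/5$ is sharp. Populations with several degree classes, where the candidates are no longer totally ordered, also remain to be understood.

\appendices

\section{Proof of Proposition~\ref{pr:char}}\label{app:char}

The right side of \eqref{eq:W} is Lipschitz in $W$ and nonnegative at $W=r$. Solving backward from $W(T)=r$ therefore gives $W\le r$. Then $W'\le IW$, so $W\ge re^{-T}$. For any strategy $b$, differentiating $e^{-\rho t}p_b(r-W)$ and integrating over $[0,T]$ yields
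\begin{multline*}
J(b,a)=r-W(0)\\
+\int_0^Te^{-\rho t}p_b\big[c(b)+bu-H(u)\big]dt .
\end{multline*}
The integrand is nonnegative and vanishes exactly when $b\in A(u)$. This proves the characterization.

For existence, replace $c$ by $c_\epsilon(b)=c(b)+\epsilon(1-b)^2$. The minimizer is then unique and Lipschitz in $u$, so candidates depend continuously on $W(0)$. If $W(0)=0$ then $W(T)\le0$, and if $W(0)=r$ then $W(T)\ge r$. Hence some candidate is an equilibrium $a_\epsilon$ of the modified game.

Along a sequence $\epsilon\to0$, the strategies $a_\epsilon$ converge weakly in $L^2$ to a strategy $a$, and the trajectories converge uniformly by the Arzel\`a--Ascoli theorem. The limit solves \eqref{eq:sir} and \eqref{eq:W} with $W(T)=r$. Since $c$ is convex,
\begin{align*}
\int_0^T[c(a)+au]&\le\liminf\int_0^T[c_\epsilon(a_\epsilon)+a_\epsilon u_\epsilon]\\
&=\int_0^TH(u),
\end{align*}
which gives \eqref{eq:br}. \hfill\IEEEQED

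\section{Proof of Lemma~\ref{le:order}}\label{app:order}

For $\gamma=0$ there is nothing to prove, so let $\gamma>0$. With discounting, $W$ need not be monotone. We first show that it can decrease only at the start, while prevalence is rising.

\begin{lemma}\label{le:shape}
For every NE there is $t_0\in[0,T]$ such that $aS\ge\gamma$ a.e.\ on $[0,t_0]$ and $W$ is nondecreasing on $[t_0,T]$. If $\rho=0$, one can take $t_0=0$.
\end{lemma}
\begin{IEEEproof}
The case $\rho=0$ is clear from \eqref{eq:W}. In general, $W'$ is Lipschitz and
\begin{equation}\label{eq:u}
u'/u=aS-\gamma+W'/W .
\end{equation}
We claim that $u'\ge0$ a.e.\ on the set $\{W'<0\}$. If not, there is a time $t_1<T$ at which \eqref{eq:br} and \eqref{eq:u} hold, $W'<0$ and $u'<0$. Mark values at $t_1$ with the subscript $1$. For small $\epsilon>0$, the number $h=H(u_1+\epsilon)-\rho(r-W_1)$ satisfies
\begin{equation*}
h<0\quad\text{and}\quad a_1S_1-\gamma+h/W_1<0 .
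\end{equation*}
After $t_1$, and as long as $u\le u_1+\epsilon$, we have $W'\le h+\rho(W-W_1)$. Hence $W\le W_1$ and $W'\le h$. At such times $u>u_1$ implies $a\le a_1$, and therefore
\begin{equation*}
u'/u\le a_1S_1-\gamma+h/W_1<0 .
\end{equation*}
So $u$ never exceeds $u_1$, and $W'\le h$ up to time $T$. This gives $W(T)<W_1\le r$, a contradiction, and proves the claim.

By the claim, $(e^{-\rho t}W')'=e^{-\rho t}(H\circ u)'\ge0$ on $\{W'<0\}$. No component of this set can therefore begin at a zero of $W'$. Since $W'(T)\ge0$, the set is an interval $[0,t_0)$, possibly empty. On it, \eqref{eq:u} gives $aS>\gamma$.
\end{IEEEproof}

\noindent\textbf{Proof of Lemma~\ref{le:order}:} We use $y=R$ as the independent variable, a classical device for the SIR model that is also used in \cite{schnyder2024}. Let $\tau(y)$ and $\bar\tau(y)$ be the times at which the two epidemics reach the level $y$, for
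\begin{equation*}
R(0)\le y<y_*:=\min\{R(t_*),\bar R(t_*)\}.
\end{equation*}
Until the last paragraph, unbarred quantities are evaluated at $\tau(y)$ and barred ones at $\bar\tau(y)$. Thus $S+I=\bar S+\bar I$, and
\begin{equation*}
\gamma\frac{dS}{dy}=-aS,\qquad\gamma\frac{d\tau}{dy}=\frac1I .
\end{equation*}
Let $\omega=\log(W/\bar W)$, which is positive initially. Let $y_1$ be its first zero, or $y_*$ if it has none.

Wherever $S<\bar S$ before $y_1$, we have $I>\bar I$, hence $u>\bar u$ and $a\le\bar a$, and so $S-\bar S$ is nondecreasing. Since $S=\bar S$ initially, it follows that up to $y_1$
\begin{equation}\label{eq:ord}
S\ge\bar S,\qquad I\le\bar I,\qquad\tau\ge\bar\tau .
\end{equation}
Assume on the contrary that $y_1<y_*$, and take $t_0$ from Lemma~\ref{le:shape} for the barred equilibrium.

\noindent\textbf{Case 1: $\bar\tau(y_1)\ge t_0$.} Since $\tau(y_1)<t_*$, we have
\begin{equation*}
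W(\tau(y_1))>\bar W(\tau(y_1))\ge\bar W(\bar\tau(y_1)),
\end{equation*}
which contradicts $\omega(y_1)=0$.

\noindent\textbf{Case 2: $\bar\tau(y_1)<t_0$.} Here $\rho>0$, $r=\bar r$, and $\bar a\bar S\ge\gamma$ up to $y_1$. With $f(u)=(H(u)-\rho r)/u$, we have
\begin{align*}
\gamma\frac{d\log u}{dy}&=\frac{aS-\gamma+\rho}{I}+f(u),\\
\gamma\frac{d\log W}{dy}&=f(u)+\frac{\rho W}{u},
\end{align*}
and likewise with bars. Let $\xi=\log(u/\bar u)$, which is positive initially. Wherever $\xi<0$ we have $a\ge\bar a$, so \eqref{eq:ord} gives
\begin{equation*}
\frac{aS-\gamma+\rho}{I}\ge\frac{\bar a\bar S-\gamma+\rho}{\bar I}.
\end{equation*}
As $f$ is locally Lipschitz on $(0,\infty)$, we get $d\xi/dy\ge-C|\xi|$ there, for some constant $C$. Hence $\xi\ge0$ up to $y_1$. Also $\xi\le\omega$, because $I\le\bar I$. The equation for $\log W$ now gives $d\omega/dy\ge-C(\xi+\omega)\ge-2C\omega$, after enlarging $C$. Thus $\omega(y_1)>0$, a contradiction.

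Therefore \eqref{eq:ord} holds for all $y<y_*$. We return to comparing at equal times $t<t_*$. If $R(t)>\bar R(t)$, then $y=\bar R(t)$ satisfies $y<y_*$ and $\tau(y)<t=\bar\tau(y)$, contrary to \eqref{eq:ord}. So $R(t)\le\bar R(t)$. Taking $y=R(t)<y_*$ in \eqref{eq:ord}, we get $S(t)\ge\bar S(\bar\tau(y))\ge\bar S(t)$. Both inequalities extend to $t_*$ by continuity. \hfill\IEEEQED

\section{Proof of Lemma~\ref{le:poly}}\label{app:poly}

Both sides of \eqref{eq:poly} are affine in $\lambda$, and the weak inequality holds at $\lambda=0$. It suffices to prove the strict inequality at $\lambda=12/5-\Delta$. We first show that
\begin{equation}\label{eq:E}
E:=\Big(\frac{12}5-\Delta\Big)e^\Delta\le\frac{17}5+\frac\Delta2 .
\end{equation}
This says that $g(\Delta)=\Delta+(3.4+\Delta/2)e^{-\Delta}$ is at least $2.4$. The function $g$ is convex on $[0,\infty)$, and its minimizer $z$ satisfies $e^z=2.9+z/2$. Since $e^{1.26}<3.53$, we have $z>1.26$. As $z+e^{-z}/2$ is increasing for $z\ge0$,
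\begin{equation*}
g(z)=1+z+\frac{e^{-z}}2>2.26+\frac1{7.06}>2.4 ,
\end{equation*}
which proves \eqref{eq:E}.

At $\lambda=12/5-\Delta$, the right side of \eqref{eq:poly} equals
\begin{equation*}
\Big(\frac{120}{35}+\frac{3\Delta}5\Big)+\Big(\frac{107}{35}+\frac{3\Delta}7\Big)n+\frac{210}{245}\,n^2 .
\end{equation*}
The left side is $E(1+3n/7)^2$. By \eqref{eq:E} and $\Delta\le12/5$, it is at most
\begin{equation*}
\Big(\frac{119}{35}+\frac{\Delta}2\Big)+\Big(\frac{102}{35}+\frac{3\Delta}7\Big)n+\frac{207}{245}\,n^2 .
\end{equation*}
Comparing coefficients completes the proof. \hfill\IEEEQED

\end{document}
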